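# Exact contraction rates and the sharp amount of unlabeled data for graph Matérn priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanz-Alonso and Yang showed that a graph Matérn posterior on an $m$-dimensional manifold contracts at the minimax rate up to a logarithm, given $n$ labels and at least $n^{2m}$ sample points. Rosa and Rousseau, using other graph priors, removed the need for unlabeled data in regression, again up to logarithms. We obtain the exact minimax rate, adaptively over all smoothness levels $\beta>0$. The result holds for every total sample size $N\ge n$, in regression and classification, at labeled and unlabeled points. For the untruncated graph Matérn field in regression we prove a sharp threshold: the minimax rate is attainable if and only if $N\gtrsim n^\theta$, where $\theta=\frac{2\beta(\beta+m-1)}{(2\beta+m)(\beta+1)}<2$. This prior therefore needs unlabeled data exactly when $\beta(m-4)>m$.

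## 1. Setting and results

### 1.1 Model and prior

Let $\mathcal M\subset\mathbb R^D$ be a compact connected $C^\infty$ submanifold without boundary, of known dimension $m\ge1$. Let $X_1,\dots,X_N$ be i.i.d. from $\mu=p\,\mathrm{vol}$, where $p$ is bounded and bounded away from zero. The first $n\le N=N_n$ points carry conditionally independent labels $Y_i$ with means $f_0(X_i)$, where $f_0=\Phi(w_0)$. We consider two models.

- **Regression:** $\Phi$ is the identity and $Y_i\sim\mathcal N(f_0(X_i),\sigma_0^2)$, with $\sigma_0$ known.
- **Classification:** $Y_i$ is Bernoulli, and $\Phi:\mathbb R\to(0,1)$ is $C^1$ with $\Phi'/(\Phi(1-\Phi))$ bounded.

Let $\mu_N$ be the empirical measure of all $N$ points. Write $\|\cdot\|_N$ for the $L^2(\mu_N)$ norm and $\|\cdot\|_n$ for the empirical norm of the labeled points. With $c_m>0$ the normalizing constant of [1], set
$$K(x,y)=c_mh^{-m-2}\mathbf 1\{|x-y|<h\},\qquad Lu(x)=\int K(x,y)\,(u(x)-u(y))\,d\mu_N(y).$$
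Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $L$, with $L^2(\mu_N)$-orthonormal eigenvectors $\psi_j$ chosen measurably from the unordered sample. The graph Matérn prior $\Pi_{s,h,k}$ of [1] is
$$f=\Phi(W),\qquad W=\sum_{j\le k}(1+\lambda_j)^{-s/2}Z_j\psi_j,\qquad Z_j\overset{\rm iid}\sim\mathcal N(0,1).$$

We say that the posterior *contracts at rate* $\varepsilon_n$ if, for every $M_n\to\infty$,
$$\mathbb E\,\Pi\big(\|f-f_0\|_n+\|f-f_0\|_N>M_n\varepsilon_n\mid\text{data}\big)\to0 .$$

Let $B^\beta=B^\beta_{\infty,\infty}(\mathcal M)$ be the Hölder–Zygmund space used in [1]. Our smoothness assumption is:

**(A$_\beta$)** $w_0\in B^\beta$. If $\beta>1$, then $p\in B^{\beta-1}$. If $\beta=1$, then $p$ is Hölder continuous of some order.

This implies (A$_{\beta'}$) for $\beta'<\beta$. The minimax rate for smoothness $\beta$ is $\varepsilon_n^*=n^{-\beta/(2\beta+m)}$ [11].

### 1.2 Previous results

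- **Sanz-Alonso and Yang [1]** proved the rate $\varepsilon_n^*(\log n)^{1/4}$ in $\|\cdot\|_n$ for both models. They assume that $\mathcal M$ is homogeneous, $p$ is constant, $\beta>m-\frac12$ is known, and $N$ is at least of order $n^{2m}$. They expected polynomially many unlabeled points to be necessary.
- **Rosa and Rousseau [2]** treated regression for every $\beta>0$ and $n\le N\le n^b$. Their priors have i.i.d. coefficients in the eigenbasis of the random-walk Laplacian. They obtained $\varepsilon_n^*$ times a power of $\log n$, also adaptively. Their bound in $\|\cdot\|_N$ requires $\beta>m/2$. **Rosa [3]** removed that restriction, still up to logarithms. These are the best contraction results I know for this problem.
- **Green, Balakrishnan and Tibshirani [4]** obtained the exact in-sample rate on manifolds for a frequentist eigenvector estimator, with $N=n$ and Sobolev smoothness $\beta\in\{1,2,3\}$. **Kirichenko and van Zanten [5]** obtained exact Bayesian rates on fully labeled graphs, with smoothness defined by the graph itself.
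- For untruncated regularization with finitely many labels, the role of $Nh^{2s}$ in ill-posedness is known [6, 7].

### 1.3 New results

Unless stated otherwise, each result holds in both models.

**Theorem 1 (exact adaptation).** Let $k$ range over the powers of two in $[2,\,n/(\log n)^{m+2}]$, and set
$$s_k=\frac{m\log n}{2\log k},\qquad h_k=\frac{k^{-1/m}}{\log n},\qquad \Pi=\sum_k\pi_k\,\Pi_{s_k,h_k,k},\qquad \pi_k\propto e^{-k}.$$
For every $\beta>0$ and every sequence $N\ge n$, under (A$_\beta$) the posterior contracts at rate $\varepsilon_n^*$.

The next theorem concerns $k=N$. This is the field $\mathcal N(0,(I+L)^{-s})$ from which the construction in [1] starts.

**Theorem 2 (sharp threshold).** Let $\beta>0$, $s=\beta+m/2$, $k=N$, and
$$r_N=N^{-\frac{\beta+1}{2(\beta+m-1)}}.$$

(a) Under (A$_\beta$), the posterior contracts at rate $\varepsilon_n=\max(\varepsilon_n^*,r_N)$ when $h=(\varepsilon_n^2/N)^{1/(2s)}$.

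(b) Consider regression with $m\ge3$, $p\in C^\infty$ and any nonconstant $f_0\in C^\infty$. There is $c>0$ such that, for every deterministic bandwidth sequence with $Nh^m/\log N\to\infty$,
$$\liminf_n\ \mathbb E\,\Pi\big(\|f-f_0\|_N\ge c\,r_N\mid\text{data}\big)\ge c .$$

Thus, in the setting of (b), some bandwidth above the connectivity scale gives the rate $\varepsilon_n^*$ if and only if $r_N\lesssim\varepsilon_n^*$. Equivalently,
$$N\gtrsim n^{\theta},\qquad \theta=\frac{2\beta(\beta+m-1)}{(2\beta+m)(\beta+1)} .$$
We always have $\theta<2$, and $\theta>1$ exactly when $\beta(m-4)>m$. For example, $m=10$ and $\beta=5$ give $\theta=7/6$. The obstruction belongs to this prior, since Theorem 1 needs no unlabeled data.

The upper bounds come from an estimate for general parameters. Put
$$\delta=\sqrt{\frac{\log N}{Nh^m}},\qquad \Gamma=h^{2-m}+\log N,\qquad \rho_0=\sqrt{\frac\Gamma N},\qquad \rho(t)=\rho_0\Big(1+\frac{\delta}{ht}\Big).$$
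Let $\ell(t)$ equal $0$, $\log(2t)$ or $1$ according as $\beta<1$, $\beta=1$ or $\beta>1$.

**Theorem 3.** Assume (A$_\beta$) with $0<\beta\le s-m/2$, and put $\omega=n^{1/(2s)}$. Suppose that $Nh^m/\log N\to\infty$, $h\omega\to0$ and $\omega^m\le k\le N$. Let $\tau=0$ if $kh^m\to0$, and $\tau=\sqrt N h^s$ otherwise. Then the posterior for $\Pi_{s,h,k}$ contracts at rate
$$\varepsilon_n=\omega^{-\beta}+\tau+\ell(\omega)\rho(\omega),$$
provided that $\varepsilon_n=O(n^{-c})$ for some $c>0$.

**Corollary 4.** Let $s>m/2$ and assume (A$_\beta$) for some $\beta>0$. The posterior contracts at rate $n^{-\min(\beta,\,s-m/2)/(2s)}$ in each of these cases:

(a) $N\ge n$ is arbitrary, $h=1/(\omega\log n)$ and $k=\lceil\omega^m\rceil$;

(b) $s,N,h,k$ are as in the main theorem of [1].

Part (b) contains the main theorem of [1], removes its logarithm, and adds control at the unlabeled points.

Compared with [2, 3], the new features are the exact rate, classification, unrestricted $N$, and the matching bounds of Theorem 2. Like [1], we take $\mathcal M$ smooth, whereas [2] allows finite smoothness.

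**Method.** The main step is Proposition 7, an $L^2$ resolvent estimate. For $m\ge3$ its leading term is $h(Nh^m)^{-1/2}$. The negative-Sobolev-norm method of [8, 9] gives errors of order $(Nh^m)^{-1/2}$, and Divol [9] anticipates the extra factor $h$ for eigenfunctions in $L^2$. We obtain this factor by combining a negative-norm bound with a corrector, an idea from stochastic homogenization (compare [10]).

Approximating $w_0$ without proving convergence of eigenvectors follows [2, 4]. The use of matrix concentration follows [3]. The testing argument follows [12], with a square-root summability argument in the spirit of [13].

## 2. The spectrum of the graph

In Sections 2–4 we assume $h\le h_0$ and $Nh^m\ge C_0\log N$, for a small constant $h_0$ and a large constant $C_0$. The constants $c,C$ and those implicit in $\lesssim,\asymp$ do not depend on $n,N,h,k,t$.

Put $\nu=\mu_N-\mu$. Define $\mathcal L$ like $L$, with $\mu$ in place of $\mu_N$. For a measure $\alpha$, let
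$$\mathcal E_\alpha(u)=\tfrac12\iint K(x,y)(u(x)-u(y))^2\,d\alpha\,d\alpha .$$
We write $\mathcal E(u)=\mathcal E_{\mu_N}(u)=\langle u,Lu\rangle_N$.

Let $B(x,r)$ be the Euclidean ball intersected with $\mathcal M$, so that $\mu(B(x,r))\asymp r^m$ for $r\le1$. Let $\mathcal P_r$ be the Voronoi partition of a fixed maximal $r/3$-separated subset of $\mathcal M$. It has $O(r^{-m})$ cells. Each has diameter less than $r$ and contains a ball of radius $r/6$.

Fix a small $\kappa>0$ depending only on $\mathcal M$. Let $\Omega=\Omega_h$ be the event on which
$$\tfrac12\mu(Q)\le\mu_N(Q)\le2\mu(Q)\qquad(Q\in\mathcal P_{\kappa h}),$$
$$|\nu(Q\cap B(X_i,h))|\le Ch^m\delta\qquad(Q\in\mathcal P_h,\ i\le N).\tag{1}$$
Bernstein's inequality, applied conditionally on $X_i$ for (1), and a union bound give $\mathbb P(\Omega^c)\lesssim1/N$. The event depends only on the unordered sample. On it, $\mu_N(B(x,r))\asymp r^m$ for all $x\in\mathcal M$ and $2\kappa h\le r\le1$.

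**Lemma 5.** Let $\alpha=\mu$, or $\alpha=\mu_N$ on $\Omega$. There is $r_0>0$ such that, for $h\le r\le r_0$,
$$\iint_{|x-y|<r}(u(x)-u(y))^2\,d\alpha\,d\alpha\lesssim r^{m+2}\mathcal E_\alpha(u).\tag{2}$$
Consequently, if $A_ru$ replaces $u$ by its $\alpha$-mean on each cell of $\mathcal P_r$, then
$$\|u-A_ru\|^2_{L^2(\alpha)}\lesssim r^2\mathcal E_\alpha(u).\tag{3}$$

*Proof.* Cover $\mathcal M$ by finitely many images of $(0,1)^m$ under charts defined on a neighborhood of $[0,1]^m$. Take $r_0$ below a Lebesgue number of this cover. It suffices to integrate over one chart.

Cut the unit cube into equal cubes of side comparable to $h$, indexed by lattice points $z$, with images $U_z$. Choose the side so that $U_z\cup U_{z'}$ has diameter less than $h$ for adjacent $z\sim z'$. For small $\kappa$ we have $\alpha(U_z)\asymp h^m$. If $u_z$ is the mean of $u$ on $U_z$, Jensen's inequality gives
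$$\sum_z\int_{U_z}(u-u_z)^2d\alpha+h^m\sum_{z\sim z'}(u_z-u_{z'})^2\lesssim h^2\mathcal E_\alpha(u).$$

Replacing $u$ by these means in (2) costs $O(r^mh^2\mathcal E_\alpha(u))$. For a lattice shift $e$, telescoping along a monotone path gives
$$\sum_z(u_{z+e}-u_z)^2\le|e|_1^2\sum_{z\sim z'}(u_z-u_{z'})^2 .$$
Only $O((r/h)^m)$ shifts occur, each with $|e|_1\lesssim r/h$. Their total contribution is at most $Ch^{2m}(r/h)^{m+2}h^{2-m}\mathcal E_\alpha(u)$. This proves (2), and Jensen's inequality on each cell gives (3). ∎

**Lemma 6.** There is $c_1>0$ such that the following hold on $\Omega$.

(a) For $1\le t\le c_1/h$, the spectral subspaces of $L$ and $\mathcal L$ for $[0,t^2]$ have dimension $O(t^m)$.

(b) $1+\lambda_j\asymp\min(j^{2/m},h^{-2})$ for all $j\le N$.

(c) For $1\le t\le c_1/h$, we have $\max_i\sum_{\lambda_j\le t^2}\psi_j(X_i)^2\lesssim t^m$.

*Proof.* (a) Take $r=c/t$ with $c$ small. By (3), $A_r$ is injective on the spectral subspace, and its rank is $O(t^m)$.

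(b) The lower bound follows from (a). The degrees $d_N(x)=\int K(x,y)\,d\mu_N(y)$ are comparable to $h^{-2}$, so $\|L\|\lesssim h^{-2}$.

Suppose that $r=cj^{-1/m}\ge h$. Choose $j$ points $x_i\in\mathcal M$ at mutual distances at least $4r$. The functions $(r-|x-x_i|)_+$ are orthogonal for both the inner product and the energy. Each has squared norm at least $cr^{m+2}$ and energy at most $Cr^m$. The min–max principle gives $\lambda_j\lesssim j^{2/m}$.

(c) We use Nash's argument [14]. By (3),
$$\|u\|_N^2\le Cr^2\mathcal E(u)+Cr^{-m}\|u\|_{L^1(\mu_N)}^2\qquad(h\le r\le r_0).$$
For a sample point $x$, let $K_x=K(x,\cdot)/d_N(x)$ and $y(v)=\|e^{-vL}K_x\|_N^2$ for $v\ge0$. The function $e^{-vL}K_x$ is a probability density with respect to $\mu_N$. Also $y\le y(0)\lesssim h^{-m}$ and $y'=-2\mathcal E(e^{-vL}K_x)$.

Choose $r=(C'/y)^{1/m}$ with $C'$ large. This gives $y'\le-cy^{1+2/m}$ whenever $y$ exceeds a fixed constant. Hence $y(t^{-2})\lesssim t^m$.

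Let $V=\operatorname{span}\{\psi_j:\lambda_j\le t^2\}$ and $S=\sup\{\|u\|_\infty:u\in V,\ \|u\|_N\le1\}$. Then $S^2$ is the maximum in (c). For such $u$,
$$u(x)=\langle e^{-L/t^2}K_x,\,e^{L/t^2}u\rangle_N+\frac{Lu(x)}{d_N(x)} .$$
Since $Lu\in V$, we obtain $S\le Ct^{m/2}+Ch^2t^2S$. For small $c_1$ the last term can be absorbed. ∎

## 3. The resolvent estimate

For a random function $u$, write $[\![u]\!]=(\mathbb E[\mathbf 1_\Omega\|u\|_N^2])^{1/2}$. We regard scalars as constant functions. For $t\ge1$ let $R=(L+t^2)^{-1}$, so that
$$\|Ru\|_N\le t^{-2}\|u\|_N,\qquad \mathcal E(Ru)^{1/2}\le t^{-1}\|u\|_N.\tag{4}$$

**Proposition 7.** Let $t\ge1$. Let $a(x,y)=-a(y,x)$ be deterministic and measurable, with $|a|\le hK$ and $|\int a(x,y)\,d\mu(y)|\le t$ for all $x$. Put $\xi(x)=\int a(x,y)\,d\nu(y)$. Then
$$[\![R\xi]\!]\lesssim\rho(t).$$

*Proof.* We first record a standard bound. For bounded deterministic $b$,
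$$\mathbb E\Big(\iint b\,d\nu\,d\nu\Big)^2\lesssim\frac1{N^2}\Big[\iint b^2d\mu\,d\mu+\Big(\int|b(x,x)|\,d\mu\Big)^2+\frac1N\int b(x,x)^2d\mu\Big].\tag{5}$$
To see this, write the integral as $N^{-2}\sum_{i,j}b^\circ(X_i,X_j)$, where $b^\circ$ is $b$ centered in both variables. Off-diagonal terms belonging to different unordered pairs are orthogonal, and the diagonal terms are i.i.d.

**Step 1: the population problem.** Let $d(x)=\int K(x,y)\,d\mu(y)\asymp h^{-2}$. Define $G$ by
$$(\mathcal L+t^2)G(\cdot,z)=a(\cdot,z).$$
Since $\sup d/(d+t^2)<1$, a uniformly convergent Neumann series gives a bounded measurable solution at every point. We claim that
$$\iint G^2\,d\mu\,d\mu\lesssim\Gamma.\tag{6}$$

Let $A=-A^*$ be the operator on $L^2(\mu)$ with kernel $a$. We have
$$A\varphi(x)=\int a(x,y)(\varphi(y)-\varphi(x))\,d\mu(y)+\varphi(x)\int a(x,y)\,d\mu(y).$$
Cauchy–Schwarz gives $\|A\varphi\|^2\lesssim\mathcal E_\mu(\varphi)+t^2\|\varphi\|^2$. Also $\|A\|_{\rm HS}^2\lesssim h^{-m-2}$.

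Let $(\gamma_j,\varphi_j)$ be the ordered eigenpairs of $\mathcal L$ with $\gamma_j\le c_1^2h^{-2}$. By Lemma 6(a), there are $O(h^{-m})$ of them and $1+\gamma_j\gtrsim j^{2/m}$. Therefore
$$\|(\mathcal L+t^2)^{-1}A\|_{\rm HS}^2\lesssim\sum_j\frac{\|A\varphi_j\|^2}{(\gamma_j+t^2)^2}+h^4\|A\|_{\rm HS}^2\lesssim\sum_{j\le Ch^{-m}}j^{-2/m}+h^{2-m}\lesssim\Gamma .$$
This is (6).

Put $H(x)=\int(G(x,z)^2+G(z,x)^2)\,d\mu(z)$, so that $\int H\,d\mu\lesssim\Gamma$. Since $a(x,x)=0$, the equation for $G$ gives $(d(x)+t^2)G(x,x)=\int K(x,y)G(y,x)\,d\mu(y)$. Hence
$$G(x,x)^2\lesssim h^{-m}H(x).\tag{7}$$

**Step 2: the corrector.** Let $\chi(x)=\int G(x,z)\,d\nu(z)$ and $\eta=(L-\mathcal L)\chi$. Then $(\mathcal L+t^2)\chi=\xi$ everywhere. On the sample, therefore,
$$R\xi=\chi-R\eta.\tag{8}$$
Conditionally on $X_1=x$, we can write
$$\nu=\tfrac{N-1}N\nu'+\tfrac1N(\boldsymbol\delta_x-\mu),\tag{9}$$
where $\boldsymbol\delta_x$ is the point mass and $\nu'$ is the centered empirical measure of the other points. By (7) and $Nh^m\ge1$, we get $\mathbb E[\chi(X_1)^2\mid X_1]\lesssim H(X_1)/N$. Also $\mathbb E\chi(x)^2\le H(x)/N$ for fixed $x$. Thus
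$$\mathbb E\|\chi\|_N^2+\mathbb E\|\chi\|_{L^2(\mu)}^2\lesssim\rho_0^2.\tag{10}$$

Let $\varphi$ be deterministic with $|\varphi|\le\mathbf 1_B$, where $\mu(B)\lesssim h^m$. Apply (5) and (7) to $b(y,z)=\varphi(y)G(y,z)$. This gives
$$\mathbb E\Big(\int\varphi\chi\,d\nu\Big)^2\lesssim N^{-2}\int_BH\,d\mu.\tag{11}$$

**Step 3: the residual in $L^2$.** We have
$$\eta(x)=\chi(x)\int K(x,y)\,d\nu(y)-c_mh^{-m-2}S(x),\qquad S(x)=\int_{B(x,h)}\chi\,d\nu .$$
By (1), the first term is at most $Ch^{-2}\delta|\chi(x)|$ at the sample points.

Condition on $X_1=x$ and insert (9) into both occurrences of $\nu$ in $S(x)$. The $\nu'\otimes\nu'$ term is bounded by (11), with $B=B(x,h)$. Each of the two mixed terms has conditional second moment $O(N^{-3}(H(x)+\Gamma))$. By (7), so does the remaining term. Integrating over $x$ gives $\mathbb ES(X_1)^2\lesssim\Gamma h^m/N^2$. Hence
$$[\![\eta]\!]\lesssim h^{-2}\delta\rho_0.\tag{12}$$

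**Step 4: the residual in a negative norm.** For any $u\in L^2(\mu_N)$, let $v=A_hu$, using $\mu_N$-means. Regard $v$ as a function on $\mathcal M$, with value $v_Q$ on $Q\in\mathcal P_h$. By (3),
$$|\langle u-v,\eta\rangle_N|\lesssim h\,\mathcal E(u)^{1/2}\|\eta\|_N.\tag{13}$$
Using $\mathcal L\chi=\xi-t^2\chi$, we get
$$\begin{aligned}\langle v,\eta\rangle_N&=\int vL\chi\,d\mu_N-\int v\mathcal L\chi\,d\mu-\int v\mathcal L\chi\,d\nu\\&=\iint v(x)\,dF(x,y)+t^2\int v\chi\,d\nu,\end{aligned}\tag{14}$$
where $F$ is the antisymmetric signed measure
$$F=K(x,y)(\chi(x)-\chi(y))\,(\mu_N^{\otimes2}-\mu^{\otimes2})-a(x,y)\,\nu^{\otimes2}.$$

Write $Q\sim Q'$ if the cells are at distance less than $h$. Each cell has boundedly many such neighbors, and $F(Q\times Q')=0$ for all other pairs. By (2) with $r=3h$,
$$\sum_{Q\sim Q'}(v_Q-v_{Q'})^2\lesssim h^{2-m}\mathcal E(u).$$
Put $U^2=h^{2-m}\sum_{Q\sim Q'}F(Q\times Q')^2$. Antisymmetry gives
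$$\Big|\iint v(x)\,dF\Big|=\frac12\Big|\sum_{Q\sim Q'}(v_Q-v_{Q'})F(Q\times Q')\Big|\lesssim\mathcal E(u)^{1/2}U.\tag{15}$$

Since $\mu_N^{\otimes2}-\mu^{\otimes2}=\mu_N\otimes\nu+\nu\otimes\mu$, we have
$$F(Q\times Q')=I(Q,Q')-I(Q',Q)-\iint_{Q\times Q'}a\,d\nu\,d\nu,$$
where
$$I(Q,Q')=\int_Q\chi(x)\Big[\int_{Q'}K(x,y)\,d\nu(y)\Big]d\mu_N(x)+\int_Q\chi(x)\Big[\int_{Q'}K(x,y)\,d\mu(y)\Big]d\nu(x).$$
We bound the expected sum of squares of each kind of term on $\Omega$.

- By (1), the square of the first term of $I$ is at most $Ch^{m-4}\delta^2\int_Q\chi^2d\mu_N$. By (10), these terms contribute $O(h^{m-4}\delta^2\rho_0^2)$.
- In the second term of $I$, the bracket is deterministic and $O(h^{-2})$. By (11), these terms contribute $O(h^{-4}\Gamma/N^2)$.
- By (5) and $a(x,x)=0$, the terms containing $a$ contribute $O(h^{-m-2}/N^2)$.

All three contributions are $O(h^{m-4}\delta^2\rho_0^2)$. Hence $[\![U]\!]\lesssim h^{-1}\delta\rho_0$.

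On $\Omega$ we have $\|v\|_{L^2(\mu)}\lesssim\|v\|_N\le\|u\|_N$. So (13)–(15) give, simultaneously for all $u$,
$$|\langle u,\eta\rangle_N|\lesssim(h\|\eta\|_N+U)\,\mathcal E(u)^{1/2}+t^2\big(\|\chi\|_N+\|\chi\|_{L^2(\mu)}\big)\|u\|_N .$$
Take $u=Ru'$ and the supremum over $\|u'\|_N=1$. By (4), (10) and (12), we obtain $[\![R\eta]\!]\lesssim\rho_0(1+\delta/(ht))$. Now (8) and (10) complete the proof. ∎

## 4. Approximation by graph eigenvectors

We use a standard property of Hölder–Zygmund spaces. For $f\in B^\gamma$ and $t\ge1$, there is a smooth $f_t$ with
$$\|f-f_t\|_\infty\lesssim t^{-\gamma}\|f\|_{B^\gamma},\qquad \|f_t\|_{C^j}\le C_j\|f\|_{B^\gamma}\sum_{1\le2^i\le t}2^{i(j-\gamma)}.\tag{16}$$
Indeed, take the smooth Laplace–Beltrami spectral cutoff of $f$ at the largest dyadic frequency not exceeding $t$, and apply Bernstein's inequality to each dyadic block.

Let $P_t$ be the projection onto $\operatorname{span}\{\psi_j:\lambda_j\le t^2\}$, and let $P_t^\perp=I-P_t$.

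**Proposition 8.** Let $p$ be as in (A$_\beta$). For deterministic $f\in B^\beta$ and $t\ge1$,
$$[\![P_t^\perp f]\!]\lesssim\big(t^{-\beta}+\ell(t)\rho(t)\big)\|f\|_{B^\beta}.$$

*Proof.* Normalize so that $\|f\|_{B^\beta}=1$. By (16), it suffices to bound $[\![P_t^\perp f_t]\!]$. If $\beta<1$, then on $\Omega$,
$$\|P_t^\perp f_t\|_N\le t^{-1}\mathcal E(f_t)^{1/2}\lesssim t^{-1}\|f_t\|_{C^1}\lesssim t^{-\beta}.$$
Assume from now on that $\beta\ge1$.

**Step 1: a derivative bound.** For smooth $g$ and $\pi$, put
$$\mathcal L^\pi g(x)=\int K(x,y)(g(x)-g(y))\pi(y)\,d\mathrm{vol}(y).$$
We claim that, uniformly in $h\le h_0$,
$$\|\mathcal L^\pi g\|_{C^j}\le C_j\sum_{i=1}^{j+2}\|g\|_{C^i}\|\pi\|_{C^{j+2-i}}.\tag{17}$$

In a chart $\phi$, write $\phi(y)-\phi(x)=E(x,y)(y-x)$, where $E=\int_0^1D\phi(x+u(y-x))\,du$. The variable $v=(E^{\mathsf T}E)^{1/2}(y-x)$ satisfies $|v|=|\phi(y)-\phi(x)|$. By the inverse function theorem, $y=\Theta(x,v)$ is a smooth change of variables for small $|v|$.

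Let $\mathsf F(x,v)=g(x)-g(\Theta(x,v))$. Let $\mathsf Q(x,v)$ be $\pi(\Theta(x,v))$ times the smooth volume Jacobian. Odd functions integrate to zero over the unit ball, so
$$\mathcal L^\pi g(x)=c_m\int_{|v|<1}\Big[\frac{\mathsf F(x,hv)}h\cdot\frac{\mathsf Q(x,hv)-\mathsf Q(x,0)}h+\frac{\mathsf F(x,hv)-h\,\partial_v\mathsf F(x,0)v}{h^2}\,\mathsf Q(x,0)\Big]dv .$$
Since $\mathsf F(x,0)=0$, Taylor's formula expresses each quotient as an integral of first or second $v$-derivatives. Differentiating $j$ times in $x$ proves (17).

**Step 2: a recursion.** Let $p_t$ be the smoothing of $p$ given by (16). Put $\widetilde{\mathcal L}=\mathcal L^{p_t}$ and $q=p_t/p$. For smooth deterministic $g$, set
$$a(x,y)=q(x)q(y)K(x,y)(g(x)-g(y)).$$
Then $\int a(\cdot,y)\,d\mu(y)=q\widetilde{\mathcal L}g$. With $\xi=\int a(\cdot,y)\,d\nu(y)$, we have
$$Lg=\widetilde{\mathcal L}g+(q-1)\widetilde{\mathcal L}g+\xi+e,$$
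where
$$e(x)=\int(1-q(x)q(y))K(x,y)(g(x)-g(y))\,d\mu_N(y).$$

Symmetrization and Cauchy–Schwarz give $|\langle u,e\rangle_N|\lesssim\|p-p_t\|_\infty\|g\|_{C^1}\mathcal E(u)^{1/2}$ on $\Omega$. By (4), it follows that $\|Re\|_N\lesssim t^{-1}\|p-p_t\|_\infty\|g\|_{C^1}$.

Proposition 7 applies after dividing $a$ by a constant multiple of $\|g\|_{C^1}+t^{-1}\|\widetilde{\mathcal L}g\|_\infty$. Since $\|P_t^\perp g\|_N\le2\|P_t^\perp RLg\|_N$, we obtain
$$[\![P_t^\perp g]\!]\lesssim t^{-2}[\![P_t^\perp\widetilde{\mathcal L}g]\!]+\big(t^{-1}\|p-p_t\|_\infty+\rho(t)\big)\big(\|g\|_{C^1}+t^{-1}\|\widetilde{\mathcal L}g\|_\infty\big).\tag{18}$$

**Step 3: iteration.** Suppose that $\beta=1$ and $p\in B^\gamma$ with $0<\gamma<1$. By (16) and (17), $\|f_t\|_{C^1}\lesssim\log(2t)$ and
$$\|\widetilde{\mathcal L}f_t\|_\infty\lesssim t+t^{1-\gamma}\log(2t)\lesssim t.$$
One application of (18) proves the result.

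Suppose that $\beta>1$, and put $\Lambda(j)=\max(j/2,\,j+1-\beta)$ for $j\ge0$. This function is convex and vanishes at zero, so it is superadditive. It also satisfies $\Lambda(j)\le j$. By (16),
$$\|f_t\|_{C^{j+1}}+\|p_t\|_{C^j}\lesssim t^{\Lambda(j)}.$$
Let $g_l=\widetilde{\mathcal L}^{\,l}f_t$. Induction using (17) gives $\|g_l\|_{C^j}\lesssim t^{\Lambda(j+2l-1)}$ whenever $j+2l\ge1$. In particular,
$$\|g_l\|_{C^1}+t^{-1}\|g_{l+1}\|_\infty\lesssim t^{2l}.$$

Apply (18) successively $l_0=\lceil\beta\rceil$ times, using $\|p-p_t\|_\infty\lesssim t^{1-\beta}$. This gives
$$[\![P_t^\perp f_t]\!]\lesssim t^{-2l_0}\|g_{l_0}\|_\infty+t^{-\beta}+\rho(t).$$
The first term is $O(t^{-\beta})$ because $\Lambda(2l_0-1)=2l_0-\beta$. ∎

## 5. A contraction criterion without logarithmic loss

Let $\mathcal X$ denote the unordered sample. Given $\mathcal X$, the labeled points are a uniform sample without replacement. We use two published results.

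- **Hoeffding's comparison** [15, Theorem 4; 16]. The expectation of a convex function of a sum of vectors sampled without replacement is at most its value under sampling with replacement.
- **Rudelson–Vershynin** [17, Theorem 3.1]. Let $y_i$ be i.i.d. vectors with $|y_i|^2\le S$ and $\|\mathbb Ey_1y_1^{\mathsf T}\|\le1$. Then
$$\mathbb E\Big\|\frac1n\sum_{i\le n}y_iy_i^{\mathsf T}-\mathbb Ey_1y_1^{\mathsf T}\Big\|\le C\sqrt{S\log n/n},$$
provided the right side is below one. The constant $C$ is absolute.

Consider a mixture $\Pi=\sum_l\pi_l\Pi_l$ of at most $\log_2n$ priors on $W$, with deterministic weights. Under $\Pi_l$, let $W=\sum_j\sigma_{lj}Z_j\psi_{lj}$, where $(\psi_{lj})_j$ is orthonormal in $L^2(\mu_N)$. The $\sigma_{lj}$ and $\psi_{lj}$ depend only on $\mathcal X$. Let $J_l$ be deterministic cutoffs with $J_{l+1}\ge2J_l$.

**Proposition 9.** Let $w_0$ be bounded, and let $1\le n\varepsilon_n^2\lesssim n^{1-c}$. Let $\Omega$ be an $\mathcal X$-measurable event with $\mathbb P(\Omega)\to1$. Assume the following.

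**(P1)** On $\Omega$, for every $l$ and at every sample point,
$$\sum_{j\le J_l}\psi_{lj}^2\lesssim J_l,\qquad\sum_{j>J_l}\sigma_{lj}^2\psi_{lj}^2\lesssim\varepsilon_n^2,\qquad\max_{j>J_l}\sigma_{lj}^2\lesssim1/n .$$

**(P2)** For every $T\ge n\varepsilon_n^2$, we have $\sum_{J_l>2T}\pi_l\lesssim e^{-2T}$. On $\Omega$, we also have $\sum_{j\le J_l}\log(1+n\sigma_{lj}^2)\lesssim T$ whenever $J_l\le2T$.

**(P3)** There is a deterministic $l$ with $J_l-\log\pi_l\lesssim n\varepsilon_n^2$, and an $\mathcal X$-measurable $g=\sum_jg_j\psi_{lj}$, such that
$$\mathbb E\Big[\mathbf 1_\Omega\Big(n\|g-w_0\|_N^2+\sum_jg_j^2/\sigma_{lj}^2\Big)\Big]\lesssim n\varepsilon_n^2 .$$

Then the posterior contracts at rate $\varepsilon_n$ in both models.

*Proof.* We may assume $1\le M_n\le\log n$. Put $T=M_nn\varepsilon_n^2$ and work on $\Omega$.

**Step 1: the denominator.** Let $\mathsf D$ be the integral under $\Pi$ of the likelihood ratio with respect to $w_0$. In both models, the Kullback–Leibler divergence for one label is at most $C(w-w_0)^2(X_i)$. For classification, this follows because its derivative in $w$ is
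$$\frac{\Phi'(w)}{\Phi(w)(1-\Phi(w))}\,(\Phi(w)-\Phi(w_0))$$
and $\Phi$ is Lipschitz.

Take the component in (P3). Let $Q$ be the Gaussian law whose independent coefficients have means $g_j$ and variances $\sigma_{lj}^2/(1+n\sigma_{lj}^2)$. Direct calculation gives
$$\mathrm{KL}(Q\|\Pi_l)+n\int\|w-w_0\|_N^2\,dQ\lesssim n\|g-w_0\|_N^2+\sum_j\frac{g_j^2}{\sigma_{lj}^2}+\sum_j\log(1+n\sigma_{lj}^2).$$
The last sum is $O(n\varepsilon_n^2)$ by (P1) and (P2).

For $\mathcal X$-measurable $u$, we have $\mathbb E[\|u\|_n^2\mid\mathcal X]=\|u\|_N^2$. Changing measure to $Q$ and applying Jensen's inequality therefore gives $\mathbb E[-\mathbf 1_\Omega\log\mathsf D]\lesssim n\varepsilon_n^2$. Also $\mathbb E(\log\mathsf D)_+\le\mathbb E\mathsf D=1$. By Markov's inequality, $\mathbb P(\mathsf D<e^{-T})\to0$.

**Step 2: a net.** From now on, consider only components with $J_l\le2T$. Put $V_l=\operatorname{span}\{\psi_{lj}:j\le J_l\}$.

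Apply the two cited results to the vectors $(\psi_{lj}(X_i))_{j\le J_l}$ and $c\sqrt n\,(\sigma_{lj}\psi_{lj}(X_i))_{j>J_l}$. By (P1), their squared lengths are $O(T)$, and $T\lesssim n^{1-c}\log n$. Markov's inequality and a union bound show that, with probability tending to one, for all these $l$,
$$\tfrac34\|v\|_N^2\le\|v\|_n^2\le\tfrac54\|v\|_N^2\quad(v\in V_l),\tag{19}$$
and
$$\Big\|\sum_{j>J_l}\sigma_{lj}z_j\psi_{lj}\Big\|_n^2\lesssim|z|^2/n\quad\text{for all }z .$$
Gaussian concentration now bounds both empirical norms of $\sum_{j>J_l}\sigma_{lj}Z_j\psi_{lj}$ by $C\sqrt{T/n}$, outside prior probability $2e^{-2T}$.

Let $\widetilde W\in V_l$ be obtained by rounding the first $J_l$ coefficients of $W$ to $n^{-1/2}\mathbb Z$. If $\zeta\sim\mathcal N(0,v^2)$, Cauchy–Schwarz with weights $1+z^2/(1+v^2)$ gives
$$\sum_{z\in\mathbb Z}\mathbb P(\operatorname{round}\zeta=z)^{1/2}\le C(1+v^2)^{1/4}.$$
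By (P2), it follows that $\sum_u\Pi_l(\widetilde W=u)^{1/2}\le e^{C_1T}$. Keep the points $u$ of mass at least $e^{-2(C_1+2)T}$. There are at most $e^{2(C_1+2)T}$ of them, and the discarded points have total mass at most $e^{-2T}$.

Taking the union over $l$ gives an $\mathcal X$-measurable set $\mathcal S\subset\bigcup_lV_l$ with $|\mathcal S|\le e^{CT}$. Outside prior probability $Ce^{-2T}$, some $u\in\mathcal S$ satisfies
$$\|W-u\|_n+\|W-u\|_N\le\bar\varepsilon:=C\sqrt{T/n}=o(M_n\varepsilon_n).\tag{20}$$

**Step 3: tests.** Consider each $u\in\mathcal S$ for which $\Delta_u:=\|\Phi(u)-f_0\|_n>C_2\bar\varepsilon$. Reject $f_0$ if
$$\langle Y-f_0,\Phi(u)-f_0\rangle_n\ge\Delta_u^2/2 .$$
The noise is uniformly sub-Gaussian in both models. The error probability is therefore at most $e^{-cn\Delta_u^2}$, both under $f_0$ and under every $f$ with $\|f-\Phi(u)\|_n\le\Delta_u/4$.

For large $C_2$, the maximum of these tests has type I error at most $e^{-T}$. Its type II error is at most $e^{-2T}$ at every $W$ satisfying (20) for one of these $u$. Combine this with Step 1, the prior bound $Ce^{-2T}$, and Fubini's theorem. With expected posterior probability tending to one, (20) holds for some $u\in\mathcal S$ with $\Delta_u\le C_2\bar\varepsilon$.

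It remains to show that, with probability tending to one, every such $u$ satisfies
$$\|\Phi(u)-f_0\|_N\le M_n\varepsilon_n/2.\tag{21}$$

**Step 4: classification.** The function $(\Phi(u)-f_0)^2$ takes values in $[0,1]$. If (21) fails, Chernoff's bound, valid by Hoeffding's comparison, gives
$$\mathbb P\big(\Delta_u^2\le\tfrac12\|\Phi(u)-f_0\|_N^2\mid\mathcal X\big)\le e^{-M_nT/32}.$$
A union bound over $\mathcal S$ proves the claim.

**Step 5: regression.** Let $e_l$ be the residual of $f_0$ after $L^2(\mu_N)$-projection onto $V_l$. By (P1), $\|e_l\|_\infty^2\lesssim J_l$. Also $\|e_l\|_N\lesssim1$. Define
$$b_l^2=\sum_{j\le J_l}\langle\psi_{lj},e_l\rangle_n^2,\qquad D_l=\big(\tfrac12\|e_l\|_N^2-\|e_l\|_n^2\big)_+ .$$
Orthogonality and (P1) give $\mathbb E[b_l^2\mid\mathcal X]\lesssim J_l/n$. If $e_l\ne0$, then
$$D_l\le\frac{(\|e_l\|_N^2-\|e_l\|_n^2)^2}{2\|e_l\|_N^2},$$
so $\mathbb E[D_l\mid\mathcal X]\le\|e_l\|_\infty^2/n\lesssim J_l/n$.

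For $u\in V_l$, write $u-f_0=v-e_l$ with $v\in V_l$. By (19),
$$\|u-f_0\|_n^2\ge\tfrac34\|v\|_N^2-2b_l\|v\|_N+\|e_l\|_n^2\ge\tfrac12\|u-f_0\|_N^2-4b_l^2-D_l .$$
The $J_l$ grow geometrically, so $\sum_l(4b_l^2+D_l)$ has conditional mean $O(T/n)=o(M_n^2\varepsilon_n^2)$. Markov's inequality proves (21). ∎

## 6. Proofs of the upper bounds

### Proof of Theorem 3

Apply Proposition 9 with one component, $J=\lceil\omega^m\rceil$, and $\sigma_j^2=(1+\lambda_j)^{-s}$ for $j\le k$. Note that $n\varepsilon_n^2\ge\omega^{2s-2\beta}\ge\omega^m\ge J/2$.

**(P1).** Since $h\omega\to0$, Lemma 6 gives $\sum_{j\le J}\psi_j^2\lesssim J$. It also gives $\lambda_j\gtrsim\omega^2$, and hence $\sigma_j^2\lesssim1/n$, for $j>J$.

Group the modes with $j>J$ and $\lambda_j\le c_1^2h^{-2}$ into dyadic frequency bands. By Lemma 6(c), their contribution to $\sum_{j>J}\sigma_j^2\psi_j^2$ is $O(\omega^{m-2s})=O(\omega^{-2\beta})$.

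If $kh^m\to0$, there are no further modes, by Lemma 6(b). Otherwise the further modes contribute $O(Nh^{2s})$, because $\sum_{j\le N}\psi_j^2=N$ at each sample point.

**(P2).** By Lemma 6(b),
$$\sum_{j\le J}\log(1+n\sigma_j^2)\le\sum_{j\le J}\log\Big(1+\big(C(J/j)^{2/m}\big)^s\Big)\le C'(1+s)J,\tag{22}$$
where $C'$ does not depend on $s$.

**(P3).** Let $g$ be the projection of $w_0$ onto the first $J$ eigenvectors. Then $\|g-w_0\|_N\le\|P_{c\omega}^\perp w_0\|_N$, and
$$\sum_{j\le J}(1+\lambda_j)^sg_j^2\lesssim\|w_0\|_\infty^2+\sum_{1\le t=2^i\le C\omega}t^{2s}\|P_t^\perp w_0\|_N^2 .$$
Apply Proposition 8, using $\rho(t)\lesssim(\omega/t)\rho(\omega)$ for $t\le C\omega$. The resulting geometric sums are dominated by their last terms, because $s>\beta$, and $s>1$ whenever $\ell\ne0$. Since $\omega^{2s}=n$,
$$\mathbb E\Big[\mathbf 1_\Omega\Big(n\|g-w_0\|_N^2+\sum_j g_j^2/\sigma_j^2\Big)\Big]\lesssim n\big(\omega^{-\beta}+\ell(\omega)\rho(\omega)\big)^2.\tag{23}$$
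This verifies (P3). ∎

The derivation of (23) is uniform for $s$ in compact subsets of $(\beta,\infty)$. We use this below.

### Proof of Corollary 4

Replace $\beta$ by $\min(\beta,s-m/2)$.

(a) We have $h\omega\to0$ and $kh^m\to0$. Since $N/\log N\ge n/\log n$,
$$\frac{\delta^2}{(h\omega)^2}\le\frac{\omega^m(\log n)^{m+3}}n\to0 .$$
In particular $\delta\to0$, and
$$\ell(\omega)^2\rho(\omega)^2\lesssim(\log n)^2\,\frac{(\omega\log n)^{m-2}+\log n}{n}=o(\omega^m/n).\tag{24}$$
Since $\omega^m/n\le\omega^{-2\beta}$, Theorem 3 gives the result.

(b) The choices in [1] simplify to
$$h\asymp n^{-\alpha},\qquad k\asymp n^{m/(2s-3m+1)},\qquad\alpha=\max\Big(1,\frac{6m+6}{2s-3m+1}\Big),$$
with $N$ polynomial in $n$ and $N\gtrsim h^{-m-4}$. Hence $h\omega\to0$, $kh^m\to0$, $\delta/h\to0$, and eventually $k\ge\omega^m$. Also $\rho(\omega)\lesssim h^2\lesssim n^{-2}$. Theorem 3 applies. ∎

### Proof of Theorem 1

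Apply Proposition 9 with $\varepsilon_n=\varepsilon_n^*$ and cutoff $J=k$ in the component indexed by $k$. In this component, $\omega=n^{1/(2s_k)}=k^{1/m}$.

Uniformly in $k$, we have $h_k\omega=1/\log n$ and $Nh_k^m/\log N\ge\log n$. Thus $\Omega=\bigcap_k\Omega_{h_k}$ has probability $1-O(\log n/N)$. There are no modes above the cutoffs, so (P1) follows from Lemma 6.

We have $e^{-k}\le\pi_k\le e^{2-k}$, which gives the first part of (P2). If $T\ge n^{m/(2\beta+m)}$ and $k\le2T$, the right side of (22) is
$$O\Big(\frac{k\log n}{\log k}\Big)=O\Big(\frac{T\log n}{\log T}\Big)=O(T).$$
This gives the second part.

For (P3), choose $k\asymp n^{m/(2\beta+m)}$. Then $s_k\to\beta+m/2$ and $\omega^{-2\beta}\asymp\omega^m/n\asymp(\varepsilon_n^*)^2$. Now (23) and (24) give (P3). ∎

### Proof of Theorem 2(a)

Put $h_*=N^{-1/(\beta+m-1)}$. Then
$$Nh_*^{2s}=h_*^{2-m}/N=r_N^2.\tag{25}$$
The chosen bandwidth satisfies $h\ge h_*$ and $\tau=\varepsilon_n$. For some $c>0$,
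$$(h\omega)^{2s}=\frac{n\varepsilon_n^2}N\le\max\big((\varepsilon_N^*)^2,r_N^2\big)\le N^{-c},\qquad Nh^m=\varepsilon_n^2h^{-2\beta}\ge(h\omega)^{-2\beta}.$$
So the bandwidth conditions of Theorem 3 hold.

By (25) when $m\ge2$, and directly when $m=1$, we have $\rho_0^2\lesssim r_N^2+\log N/N$. Moreover,
$$\frac{\delta^2}{(h\omega)^2}\le(h\omega)^{2\beta-2}\log N.$$

If $\beta>1$, the right side tends to zero, so $\rho(\omega)\lesssim\varepsilon_n$. If $\beta=1$, then
$$\ell(\omega)^2\rho(\omega)^2\lesssim N^{-\min(1,2/m)}(\log N)^4\lesssim N^{-2/(m+2)}\le\varepsilon_n^2 .$$
If $\beta<1$, then $\ell=0$. In every case Theorem 3 gives the stated rate. ∎

## 7. Proof of the lower bound, Theorem 2(b)

A large bandwidth leaves too much posterior variance. A small bandwidth puts too much of $f_0$ in high graph frequencies, which the prior suppresses. The two effects balance at $h_*$.

Identify functions on the sample with vectors in $\mathbb R^N$, and let $\mathsf J$ be the coordinate projection onto the labeled points. The posterior is Gaussian, with precision matrix
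$$\mathsf P=N^{-1}(I+L)^s+\sigma_0^{-2}\mathsf J$$
and mean $\sigma_0^{-2}\mathsf P^{-1}\mathsf JY$, where $Y$ is extended by zeros.

For a symmetric random vector $Z$ and a fixed vector $v$, the triangle inequality and symmetry give
$$\mathbb P\big(\|v+Z\|_N\ge\max(\|v\|_N,\|Z\|_N)\big)\ge\tfrac12.\tag{26}$$
By passing to subsequences, we may treat the following cases separately.

**Case 1: $h\ge h_*$.** With probability tending to one, $\|I+L\|\lesssim h_*^{-2}$. For $h\le h_0$ this is Lemma 6(b), and for $h>h_0$ it follows from $\|L\|\le2\sup K$.

By (25), $\|\mathsf P\|\lesssim r_N^{-2}$. Given the data, a posterior draw is therefore the sum of $c\,r_NZ$, with $Z$ standard normal in $\mathbb R^N$, and an independent vector. Since $\|Z\|_N\to1$ in probability, (26) proves the claim.

**Case 2: $h<h_*$.** Put $t=N^{1/(2s)}$ and $\zeta=(Nh^{m+2})^{-1/2}$. Then $ht\le r_N^{1/s}\to0$. Since $m\ge3$, we have $\rho_0\asymp h^2\zeta$, and (25) gives $h^2\zeta\ge r_N$. Also
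$$t^2\rho(t)\lesssim\zeta\,(h^2t^2+ht\delta)=o(\zeta).\tag{27}$$

Let $a(x,y)=K(x,y)(f_0(x)-f_0(y))$ and $\xi=\int a(\cdot,y)\,d\nu(y)$. Then $Lf_0=\mathcal Lf_0+\xi$. By (17), $\mathcal Lf_0$ is bounded in every $C^j$, uniformly in $h$.

The gradient of $f_0$ is bounded away from zero on some open set. Hence $\iint a^2\,d\mu\,d\mu\asymp h^{-m-2}$. Uniformly in $x$, we also have
$$\int a(x,y)^2d\mu(y)\lesssim h^{-m-2},\qquad \int a(x,y)^4d\mu(y)\lesssim h^{-3m-4}.$$
Given $X_1$, the variable $\xi(X_1)$ is a sum of independent centered terms, plus $-\mathcal Lf_0(X_1)/N$. Its second and fourth moments give
$$\mathbb E\|\xi\|_N^2\gtrsim\zeta^2,\qquad\mathbb E\|\xi\|_N^4\le\mathbb E\xi(X_1)^4\lesssim\zeta^4+N^{-3}h^{-3m-4}\lesssim\zeta^4 .$$
By the Paley–Zygmund inequality, $\|\xi\|_N\ge c\zeta$ with probability at least $c$.

Now write
$$P_t^\perp Lf_0=\xi-P_t\xi+P_t^\perp\mathcal Lf_0 .$$
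Proposition 7 and (27) give $[\![P_t\xi]\!]\le2t^2[\![R\xi]\!]=o(\zeta)$. Proposition 8, applied with smoothness $2s$, gives
$$[\![P_t^\perp\mathcal Lf_0]\!]\lesssim N^{-1}+\rho(t)=o(\zeta).$$
On $\Omega$ we have $\|L\|\lesssim h^{-2}$. It follows that, with probability bounded away from zero,
$$\|P_t^\perp f_0\|_N\gtrsim h^2\zeta\ge r_N.\tag{28}$$

Let $\bar f=\sigma_0^{-2}\mathsf P^{-1}\mathsf Jf_0$ be the posterior mean averaged over the label noise. It satisfies
$$(I+L)^s\bar f=N\sigma_0^{-2}\mathsf J(f_0-\bar f).$$
Since $t^{2s}=N$, this implies $\|P_t^\perp\bar f\|_N\le\sigma_0^{-2}\|f_0-\bar f\|_N$. Therefore
$$\|P_t^\perp f_0\|_N\le(1+\sigma_0^{-2})\|f_0-\bar f\|_N .$$
On the event (28), we thus have $\|\bar f-f_0\|_N\gtrsim r_N$.

Finally, condition on the design, draw the labels, and then draw $f$ from the posterior. The difference $f-\bar f$ is centered Gaussian. Applying (26) with $v=\bar f-f_0$ completes the proof. ∎
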